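\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thm}[lemma]{Theorem}

\theoremstyle{definition}
\newtheorem{rem}[lemma]{Remark}
\newtheorem{defi}[lemma]{Definition}

\DeclareMathOperator{\Stab}{Stab}
\newcommand{\cI}{{\mathcal I}}

\begin{document}

\title[Acylindrical actions from CAT(0) cube complexes]{A direct proof of the Chatterji--Martin criterion for acylindrical hyperbolicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chatterji and Martin proved that a group with an essential, non-elementary action on an irreducible CAT(0) cube complex of finite dimension is acylindrically hyperbolic as soon as some two hyperplanes have finite common stabiliser. We give a short proof that checks the definition directly. We add edges to the $1$-skeleton to obtain a hyperbolic graph, and a counting argument shows that the action on this graph is acylindrical. No result on contracting isometries, WPD elements or projection complexes is used.
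\end{abstract}

\maketitle

\section{Introduction}

An isometric action of a group $G$ on a metric space is \emph{acylindrical} if for each $r\geq 0$ there are $L$ and $N$ such that, whenever $d(x,y)\geq L$, at most $N$ elements of $G$ move both $x$ and $y$ by at most $r$. Following Osin \cite{Osin}, the \emph{acylindrically hyperbolic} groups are those, other than the virtually cyclic ones, that have such an action with unbounded orbits on some hyperbolic geodesic space.

This note concerns a way of recognising these groups from an action on a CAT(0) cube complex $X$. Actions on $X$ are by cubical automorphisms and need not be faithful, and $X$ need not be locally finite. The action is \emph{essential} if no bounded neighbourhood of a halfspace contains an orbit, and \emph{non-elementary} if all orbits in $X$ and in its visual boundary $\partial_\infty X$ are infinite. We give a new proof of the following theorem, which for trees is due to Minasyan--Osin \cite{MO}.

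\begin{thm}[Chatterji--Martin {\cite[Theorem 1.1]{CM}}]\label{Main}
Let $X$ be an irreducible CAT(0) cube complex of finite dimension, with an essential and non-elementary action of a group $G$. Suppose that $\Stab(\hat k_1)\cap\Stab(\hat k_2)$ is finite for some hyperplanes $\hat k_1,\hat k_2$, which may be equal, disjoint or transverse. Then $G$ is acylindrically hyperbolic.
\end{thm}

The earlier proofs look for a single element satisfying the WPD condition, and leave the construction of an acylindrical action to general theory. Chatterji and Martin use the bridges of \cite{CFI} to produce an \"uber-contraction, and apply a criterion of Martin \cite{Martin}, which rests on a theorem of Bestvina--Bromberg--Fujiwara \cite[Theorem H]{BBF}. Genevois \cite{GenCriteria} reaches the hypotheses of that theorem by characterising the WPD contracting isometries of $X$. In \cite[Section 6]{GenSurvey} he also obtains WPD elements for an action on a hyperbolic space. Each route then needs Osin's characterisation of acylindrical hyperbolicity \cite[Theorem 1.2]{Osin}, which is proved through hyperbolically embedded subgroups \cite{DGO} and projection complexes \cite{BBF}.

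We bypass all of these steps by writing the acylindrical action down. Take two disjoint halfspaces $a,b$ that are far enough apart and have finite common stabiliser. Let $S(x,y)$ be the set of $g\in G$ such that one of the vertices $x,y$ lies in $ga$ and the other in $gb$, and join $x$ to $y$ when $S(x,y)$ is empty. The resulting graph is hyperbolic, and its metric is comparable to $|S(x,y)|$. An element that moves two distant vertices $x,y$ only a little cannot move $S=S(x,y)$ off itself, so it lies in the finite set $SS^{-1}$. This is the content of Section \ref{Barriers}. The halfspaces $a,b$ are found in Section \ref{Chains}. Beyond standard facts on cube complexes, we use only the Double Skewering Lemma and the Irreducibility Criterion of Caprace--Sageev \cite{CS}. Neither involves stabilisers, and the earlier proofs use both, together with a lemma on sectors that we do not need.

Several ideas are borrowed. The definition of the graph and the order of the steps in Section \ref{Barriers} are modelled on the treatment of projection complexes by Bestvina--Bromberg--Fujiwara--Sisto \cite[Section 3]{BBFS}, although here there are no projections to define or to perturb. The proof of hyperbolicity adapts Hagen's argument for the contact graph \cite{Hagen}. Counting the configurations of halfspaces that separate two vertices, with a bounded error on triangles, is the principle behind the median class of Chatterji--Fern\'os--Iozzi \cite{CFI} and the median quasimorphisms of Br\"uck--Fournier-Facio--L\"oh \cite{BFL}. The word ``barrier'' is taken from a similar notion of Yang \cite{Yang}. Finally, the chains of Section \ref{Chains} are those that describe the regular boundary points of Fern\'os \cite{Fernos}.

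\section{Barriers and acylindrical actions}\label{Barriers}

In this section, $G$ is any group acting on a finite-dimensional CAT(0) cube complex $X$. Geodesics of $X$ are taken in the $1$-skeleton, and $\cI(x,y)$ is the set of vertices lying on some geodesic from $x$ to $y$. A hyperplane $\hat h$ partitions the vertices into two halfspaces $h$ and $h^*$. We say that it \emph{cuts} a set of vertices if this set meets both $h$ and $h^*$. The following facts are standard \cite{Sageev, Chepoi}.
\begin{itemize}
\item A geodesic crosses each hyperplane separating its endpoints once, and crosses no other. In particular, only finitely many hyperplanes separate two vertices.
\item Any three vertices $x,y,z$ have a \emph{median}, a vertex belonging to $\cI(x,y)\cap\cI(x,z)\cap\cI(z,y)$.
\item Call $\hat h$ and $\hat k$ \emph{transverse} if $\hat h$ cuts both $k$ and $k^*$. A family of pairwise transverse hyperplanes has at most $\dim X$ members.
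\end{itemize}

Two halfspaces $h,k$ are \emph{strongly separated} if they are disjoint, $k\neq h^*$, and no hyperplane cuts both of them. This property passes to smaller halfspaces. For disjoint $h$ and $k$, the last condition says exactly that no hyperplane is transverse to both $\hat h$ and $\hat k$, so this is the notion of Behrstock--Charney \cite{BC}.

\begin{defi}\label{barrier}
A pair of halfspaces $(a,b)$ is a \emph{barrier} if:
\begin{itemize}
\item[$(i)$] for some halfspace $c$, the halfspaces $a$ and $c^*$ are strongly separated, and so are $b$ and $c$;
\item[$(ii)$] the group $F:=\Stab(a)\cap\Stab(b)$ is finite.
\end{itemize}
\end{defi}

Fix a barrier. Condition $(i)$ implies that $a\subset c\subset b^*$ and that $a$ and $b$ are strongly separated. For vertices $x,y$, put
$$S(x,y):=\{g\in G \mid \text{one of $x,y$ lies in $ga$ and the other in $gb$}\}.$$
Then $S(x,x)=\emptyset$, $S(x,y)=S(y,x)$ and $S(gx,gy)=gS(x,y)$. Since a geodesic crosses each of $g\hat a$ and $g\hat b$ at most once, vertices $u,v$ on a geodesic of $X$ from $x$ to $y$ satisfy
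\begin{equation}\label{monotone}
S(u,v)\subset S(x,y).
\end{equation}

Let $Y$ be the graph with the same vertices as $X$, in which distinct vertices $x,y$ are adjacent when $S(x,y)=\emptyset$. From now on, $d$ denotes the metric of $Y$. The endpoints of an edge of $X$ are separated by only one hyperplane, so they are adjacent in $Y$. Thus $Y$ is connected, and $G$ acts on it by isometries.

\begin{thm}\label{Criterion}
The graph $Y$ is hyperbolic, and $G$ acts acylindrically on it.
\end{thm}

The proof takes two lemmas, one for each assertion.

\begin{lemma}\label{bottleneck}
Let $x,y,z$ be vertices, with $z$ on a geodesic of $Y$ from $x$ to $y$. Then every path of $Y$ from $x$ to $y$ has a vertex within distance $6$ of $z$.
\end{lemma}

\begin{proof}
We first claim that, for any vertices $x,y$ and any $p\in\cI(x,y)$, every path of $Y$ from $x$ to $y$ has a vertex within distance $2$ of $p$. We may assume $x\neq y$. Then $p$ is an endpoint of an edge $e$ of $X$ whose dual hyperplane $\hat h$ separates $x$ from $y$, say with $p\in h$. The path has consecutive vertices $u,v$ separated by $\hat h$. A geodesic of $X$ from $u$ to $v$ contains an edge $e'$ dual to $\hat h$; let $q$ be the endpoint of $e'$ in $h$. By \eqref{monotone}, $S(u,q)$ is empty. Suppose that $g\in S(p,q)$. The hyperplanes $g\hat a$ and $g\hat b$ separate $p$ from $q$, so they differ from $\hat h$. Hence one of $e,e'$ has both endpoints in $ga$, and the other has both endpoints in $gb$. Thus $\hat h$ cuts both $ga$ and $gb$, which is impossible. So $S(p,q)$ is empty too, and $d(u,p)\leq 2$, as claimed.

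Now let $m$ be the median of $x,y,z$. Applying the claim to the two subpaths into which $z$ divides the given geodesic of $Y$, we find a vertex on each within distance $2$ of $m$. These two vertices are at most $4$ apart, so $z$ is within $2$ of one of them, and $d(z,m)\leq 4$. By the claim again, every path from $x$ to $y$ has a vertex within $2$ of $m$.
\end{proof}

Let $D$ be the number of halfspaces $k$ with $a\subset k\subset b^*$. It is finite, as they all separate a given vertex of $a$ from a given vertex of $b$. Set
$$C:=4\,|F|\,(D\dim X)^2.$$

\begin{lemma}\label{count}
For any vertices $x,y,z$, at most $C$ elements of $S(x,y)$ lie outside $S(x,z)\cup S(z,y)$.
\end{lemma}

\begin{proof}
Such an element $g$ satisfies $z\notin ga\cup gb$. There are four cases, according to whether $ga$ contains $x$ or $y$, and whether $z$ lies in $gc$ or in $gc^*$. Exchanging $x$ with $y$, or $(a,b,c)$ with $(b,a,c^*)$, or both, reduces each case to the first. So it is enough to show that
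$$T:=\{g\in G\mid x\in ga,\ y\in gb,\ z\in gc\setminus ga\}$$
has at most $C/4$ elements.

Let $f,g\in T$. The hyperplane $f\hat a$ separates $x$ from $z$, so it cuts $gc$, and therefore does not cut $gb$. Since $y\in gb\setminus fa$, we get
\begin{equation}\label{disjoint}
fa\cap gb=\emptyset\qquad\text{for all } f,g\in T.
\end{equation}
Label each member $ga$ of the family $Ta:=\{ga\mid g\in T\}$ by the number of members that contain it. By \eqref{disjoint}, these all lie between $ga$ and $gb^*$, so the labels belong to $\{1,\dots,D\}$. Two distinct members with the same label are not nested. As both contain $x$ and neither contains $y$, their hyperplanes are transverse. Hence $|Ta|\leq D\dim X$. Since \eqref{disjoint} is symmetric in $a$ and $b$, the same argument gives $|Tb|\leq D\dim X$. Finally, the pair $(ga,gb)$ determines the coset $gF$, so $|T|\leq |F|\,|Ta|\,|Tb|\leq C/4$.
\end{proof}

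\begin{cor}\label{estimates}
For all vertices $x,y,x',y'$, we have:
\begin{itemize}
\item[$(i)$] $|S(x,y)\setminus S(x',y')|\leq C\,(d(x,x')+d(y,y'))$;
\item[$(ii)$] $d(x,y)-1\leq |S(x,y)|\leq C\,d(x,y)$.
\end{itemize}
\end{cor}

\begin{proof}
By Lemma \ref{count}, the set $S(x,y)$ loses at most $C$ elements when $x$ or $y$ moves along an edge of $Y$. This gives $(i)$, and taking $x'=y'=x$ gives the upper bound in $(ii)$.

For the lower bound, take a geodesic of $X$ from $x$ to $y$. Mark its endpoints and, for each $g\in S(x,y)$, one vertex between its crossings of $g\hat a$ and $g\hat b$. Let $u,v$ be consecutive marked vertices. Any $g\in S(u,v)$ would lie in $S(x,y)$ by \eqref{monotone}, and its marked vertex would be strictly between $u$ and $v$. So $S(u,v)=\emptyset$, and the marked vertices form a path of $Y$ of length at most $|S(x,y)|+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Criterion}]
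As usual for a graph, both properties can be checked on vertices. By Lemma \ref{bottleneck}, a vertex on one side of a geodesic triangle is within $6$ of the union of the other two sides. Hence $Y$ is hyperbolic.

Given an integer $r\geq 0$, set $L:=C(4r+12)+2$. Let $x,y$ be vertices with $d(x,y)\geq L$, let $\gamma$ be a geodesic of $Y$ joining them, and let $z$ be the vertex of $\gamma$ with $d(x,z)=L$. By Corollary \ref{estimates}$(ii)$, the set $S:=S(x,z)$ satisfies
$$C(4r+12)<|S|\leq CL.$$

Suppose that $g$ moves $x$ and $y$ by at most $r$. Lemma \ref{bottleneck}, applied to the path made of $g\gamma$ and geodesics $[x,gx]$ and $[gy,y]$, gives a vertex $w$ of $\gamma$ with $d(z,gw)\leq r+6$. Since $w$ and $z$ lie on $\gamma$,
$$d(gw,gz)=d(w,z)=|d(gx,gw)-d(x,z)|\leq 2r+6,$$
and so $d(z,gz)\leq 3r+12$. As $gS=S(gx,gz)$, Corollary \ref{estimates}$(i)$ yields
$$|S\setminus gS|\leq C(4r+12)<|S|.$$
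Thus $gS$ meets $S$, that is, $g\in SS^{-1}$. There are at most $N:=(CL)^2$ such elements, so the action is acylindrical.
\end{proof}

\section{Chains of halfspaces and the proof of Theorem \ref{Main}}\label{Chains}

It remains to find a barrier and to see that the orbits in $Y$ are unbounded. We use the following two results.

\begin{thm}[Caprace--Sageev {\cite[Section 1.2 and Proposition 5.1]{CS}}]\label{CapraceSageev}
Suppose that $G$ acts essentially on a finite-dimensional CAT(0) cube complex $X$ and fixes no point of $X\cup\partial_\infty X$.
\begin{itemize}
\item (Double Skewering Lemma) For any halfspaces $k\subset h$, some $t\in G$ satisfies $th\subsetneq k$.
\item (Irreducibility Criterion) If $X$ is irreducible, then it has a pair of strongly separated halfspaces.\qed
\end{itemize}
\end{thm}

From now on, $G$ and $X$ are as in Theorem \ref{Main}, so both statements apply.

\begin{defi}
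A \emph{chain} is a sequence of halfspaces $h_0\supsetneq h_1\supsetneq\cdots$ such that $h_{n+1}$ and $h_n^*$ are strongly separated for every $n\geq 0$. It \emph{ends in} a halfspace $k$ if $h_n\subset k$ for some $n$.
\end{defi}

\begin{lemma}\label{ends}
Let $k$ be a halfspace. Then every chain ends in $k$ or in $k^*$, and some chain ends in $k$.
\end{lemma}

\begin{proof}
Let $(h_n)$ be a chain. No vertex lies in every $h_n$, since infinitely many hyperplanes would separate it from a vertex of $h_0^*$. So for large $n$, the halfspace $h_n^*$ meets both $k$ and $k^*$. Then $\hat k$ does not cut $h_{n+1}$, which proves the first assertion.

By Theorem \ref{CapraceSageev}, there are strongly separated halfspaces $h,h'$ and an element $t$ with $th^*\subset h'$. Then $h$ and $th^*$ are strongly separated, so $(t^nh^*)_{n\geq 0}$ and $(t^{-n}h)_{n\geq 0}$ are chains, ending in $h^*$ and in $h$ respectively. By symmetry, there are also chains ending on both sides of $\hat h'$. Now $\hat k$ is not transverse to both $\hat h$ and $\hat h'$, so one of these two hyperplanes bounds a halfspace $\ell$ with $\ell\subset k$ or $k\subset\ell$. In either case $k$ contains a translate of $\ell$, in the second by the Double Skewering Lemma. The corresponding translate of a chain ending in $\ell$ ends in $k$.
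\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
By Lemma \ref{ends}, there are two chains ending on opposite sides of $\hat k_1$. If they end on the same side of $\hat k_2$, take a third chain ending on the other side of $\hat k_2$, and substitute it for whichever of the first two shares its side of $\hat k_1$. We now have chains $(a_n)$ and $(b_n)$ that end on opposite sides of both hyperplanes. After naming the sides suitably and discarding initial terms,
$$a_0\subset k_1\cap k_2\qquad\text{and}\qquad b_0\subset k_1^*\cap k_2^*.$$

We claim that $(a,b):=(a_1,b_1)$ is a barrier. Condition $(i)$ of Definition \ref{barrier} holds with $c=k_1$, because $k_1^*\subset a_0^*$ and $k_1\subset b_0^*$. For condition $(ii)$ we argue as in \cite{CM, GenCriteria}. The group $F$ permutes the finitely many halfspaces between $a$ and $b^*$, which include $k_1$ and $k_2$. So a finite-index subgroup of $F$ lies in $\Stab(\hat k_1)\cap\Stab(\hat k_2)$, and $F$ is finite. By Theorem \ref{Criterion}, $G$ acts acylindrically on the associated hyperbolic graph $Y$.

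The Double Skewering Lemma provides $t\in G$ with $ta^*\subsetneq b\subset a^*$. Then $a\subset ta$ and $tb\subsetneq b$; in particular, $t$ has infinite order. Pick $x\in a$ and $y\in b$. For $0\leq i\leq n$ we have $x\in t^ia$ and $t^ny\in t^ib$, so that $t^i\in S(x,t^ny)$. By Corollary \ref{estimates}$(ii)$, $d(x,t^ny)\geq (n+1)/C$. The orbits of $G$ in $Y$ are therefore unbounded.

Finally, an automorphism of a finite-dimensional CAT(0) cube complex either fixes a point or translates along a geodesic line of the CAT(0) metric \cite{Bridson}. So $t$ fixes a point of $X\cup\partial_\infty X$. The $G$-orbit of this point is infinite, hence the infinite subgroup $\langle t\rangle$ has infinite index, and $G$ is not virtually cyclic. Thus $G$ is acylindrically hyperbolic.
\end{proof}

\begin{rem}
Until its last paragraph, the proof uses non-elementarity only to know that $G$ fixes no point of $X\cup\partial_\infty X$. Under this weaker hypothesis, it shows that $G$ is acylindrically hyperbolic or virtually cyclic, which is the form of the theorem given in \cite{GenCriteria}. Moreover, Lemma \ref{bottleneck} is Manning's bottleneck property, which characterises the geodesic spaces quasi-isometric to trees \cite[Theorem 4.6]{Manning}. So $Y$ is in fact a quasi-tree.
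\end{rem}

\end{document}
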